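\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Surf}{Surf}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PD}{PD}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\title{Arithmetic field theory at every prime,\\ without orientation compatibility}
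\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Bassat and Gropper classified $(1+1)$-dimensional pro-$p$ topological quantum field theories when $p$ is odd and all gluings preserve orientation modulo $p$. We remove both restrictions. Our cobordisms are all two-dimensional Poincar\'e duality pairs at $p$ whose boundary groups are $\Z_p$ and whose orientation character has pro-$p$ kernel. We classify these cobordisms and the field theories on them. We also classify field theories on profinite surfaces, where the twists range over $\widehat\Z^\times$ and every finite gauge group is allowed. Every $p$-adic field, including $\Q_p$, gives a closed cobordism with a decomposition into discs, pairs of pants and at most one M\"obius band.
\end{abstract}

\section{Introduction}

A topological quantum field theory (TQFT) is a symmetric monoidal functor on a category of cobordisms \cite{At}. In dimension $1+1$, oriented theories correspond to commutative Frobenius algebras \cite{Kock}. Turaev and Turner \cite{TT} showed that an unoriented theory has two further pieces of data: an involution, and an element attached to the M\"obius band.

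In arithmetic topology a $p$-adic field plays the part of a closed surface, and Kim \cite{Kim} proposed studying such objects by field theory. Ben-Bassat and Gropper \cite{BG} built a cobordism category for this purpose. Its circles are copies of $\Z_p$, and its cobordisms are pro-$p$ Poincar\'e duality pairs of dimension two ($\PD^2$ pairs). Their main theorem \cite[Theorem 1.1]{BG} identifies its TQFTs with Frobenius algebras carrying an action of $1+p\Z_p$, subject to three further axioms (F10)--(F12). We know of no later strengthening of it.

That theorem assumes that $p$ is odd and that gluings are orientation compatible modulo $p$. Consequently $-1\in\Aut(\Z_p)$ never acts, there is no M\"obius band, and a $p$-adic field $K$ gives a cobordism only if $p\ne2$ and $\mu_p\subset K$.

For odd $p$, the second assumption cannot be dropped while staying among pro-$p$ groups. Gluing the ends of a cylinder by inversion gives the pro-$p$ group $\Z_p$, which is not $\PD^2$. We therefore ask only that the \emph{kernel of the orientation character} be pro-$p$. Let $\Cob_p$ consist of all such $\PD^2$ pairs with boundary groups $\Z_p$, parametrized arbitrarily, together with discs and analogues of the sphere and the projective plane (Definition \ref{def:cob}).

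\begin{Thm}\label{thm:A}
Let $p$ be any prime. Then $\Cob_p$ is closed under all gluings. For every symmetric monoidal category $\cV$, evaluation on the circle is an equivalence from the groupoid of TQFTs $\Cob_p\to\cV$ to the groupoid of $\cM_p$-extended Frobenius algebras in $\cV$.
\end{Thm}

These algebras (Definition \ref{def:ext}) carry an action of all of $\Z_p^\times$ and a multiplicative family of elements indexed by an explicit monoid $\cM_p$.

The answer is simplest on the subcategory $\Surf_p$ generated by discs, pairs of pants, the M\"obius band and all automorphisms of the circle. This category has a version $\Surf_\cC$ for every class $\cC$ of finite groups closed under subgroups, quotients and extensions. Its circle is the pro-$\cC$ completion $\Z_\cC$ of $\Z$. The class of all finite groups gives a profinite theory.

\begin{Thm}\label{thm:B}
\begin{enumerate}
\item TQFTs $\Surf_\cC\to\cV$ are equivalent to commutative Frobenius algebras $(V,m,\iota,\Delta,\epsilon)$ in $\cV$ with an action $\phi$ of $\Z_\cC^\times$ and an invariant element $\theta$, such that the elements $\kappa_\alpha=m(\phi_\alpha\otimes\id)\Delta\iota$ satisfy:
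\begin{enumerate}
\item[\rm(K)] $\kappa_\alpha$ depends only on the closed subgroup generated by $\alpha$;
\item[\rm(C)] $\phi_{-1}(\theta v)=\theta v$ and $\theta^2=\kappa_{-1}$.
\end{enumerate}
\item The category $\Surf_p$ contains every pro-$p$ $\PD^2$ pair, with every parametrization of its boundary. It equals $\Cob_p$ if and only if $p\le3$.
\end{enumerate}
\end{Thm}

Axiom (C) is that of Turaev and Turner, and (K) extends (F10). The proof recovers the theorem of \cite{BG} and shows that (F11) and (F12) are redundant (Remark \ref{rem:BG}).

\begin{Cor}\label{cor:K}
Let $K/\Q_p$ have degree $n$, with $p$ arbitrary. Let $G$ be the Galois group over $K$ of the maximal $p$-extension of $K(\mu_p)$, and let $A\le\Z_p^\times$ be the image of the cyclotomic character. Write $n+2=c+2g$ with $c\in\{0,1\}$. There are $\alpha_1,\dots,\alpha_g$ which, with $(-1)^c$, generate $A$. For any such choice, $G$ is the closed surface with relator
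\[z^{2c}\prod_{j=1}^g x_j^{-\alpha_j}y_jx_jy_j^{-1}\]
of Definition \ref{def:surf}, and every TQFT assigns to it the value $\epsilon(\theta^c\kappa_{\alpha_1}\cdots\kappa_{\alpha_g})$.
\end{Cor}

We rely on the classification of pro-$p$ $\PD^2$ pairs by Demushkin, Serre, Labute \cite{Lab} and Wilkes \cite{W2}. Relations between cobordisms are obtained by counting homomorphisms to finite groups, using a principle of Hanany, Meiri and Puder \cite{HMP}. This treats all primes at once. Pairs that are not pro-$p$ are handled through a coprime action on a cover. Coprime actions on \emph{closed} Demushkin groups were studied by Wingberg \cite{Win} and B\"ockle \cite{Bo}, and the closed case of Theorem \ref{thm:class} overlaps with their work. For odd $p$, Jannsen and Wingberg \cite{JW} give a presentation, of a different shape, for the whole absolute Galois group.

\subsection*{Outline of the paper}
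Section 2 collects preliminaries. Section 3 defines the categories and the algebras. Section 4 classifies the cobordisms, and Section 5 proves the two theorems. Section 6 treats Dijkgraaf--Witten theory and $p$-adic fields. The appendix proves a lifting lemma.

\subsection*{Notation and conventions}
The class $\cC$ contains a nontrivial group, and a subscript $p$ means that $\cC$ is the class of $p$-groups. We put $U=\Z_\cC^\times$, a direct factor of $\widehat\Z^\times$. For profinite groups, homomorphisms and cocycles are continuous and generation is topological. Actions of $U$ on algebras are not assumed continuous. We write $\Z_\ell(\psi)$ for $\Z_\ell$ with action through a character $\psi$. An element of $V$ is a morphism from the unit object to $V$, and an identity in a variable $v$ stands for an identity of morphisms.

\section{Preliminaries on Poincar\'e duality groups and pairs}

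\subsection{Orientation character}
We use the definition of a profinite $\PD^2$ pair $(G,\cS)$ at $p$ from \cite{W1} and \cite[\S2]{BG}. The pair is of type $\mathrm{FP}_\infty$ and has cohomological dimension $2$ at $p$, and $H^i(G,\cS;\Z_p[[G]])$ is $\Z_p$ for $i=2$ and zero otherwise. The family $\cS$ may be empty.

The right action of $G$ on this copy of $\Z_p$ is the orientation character $\chi$. For $G$-modules $M$ finitely generated over $\Z_p$, we then have $H^2(G,\cS;M)=M(\chi^{-1})_G$. In particular, $\chi$ is the only character $\psi$ for which $H^2(G,\cS;\Z_p(\psi))$ is infinite.

Let $P$ be an open normal subgroup of index prime to $p$ containing every $S\in\cS$. Then $(G,\cS)$ is $\PD^2$ at $p$ if and only if $(P,\{\delta S\delta^{-1}\}_{S\in\cS,\,\delta\in G/P})$ is, and the orientation characters agree on $P$. Indeed, the module defining relative cohomology for $G$ restricts to the one for $P$. Finite generation and projectivity are detected on $P$, and Shapiro's lemma identifies the cohomology with group ring coefficients.

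\begin{Thm}[{\cite{Lab}; \cite[\S2 and Theorem 3.3]{W2}}]\label{thm:DLW}
Up to conjugation of boundary subgroups, the pro-$p$ $\PD^2$ pairs are exactly the infinite pro-$p$ groups
\[\langle x_1,\dots,x_n,t_1,\dots,t_b\mid r\,t_1\cdots t_b\rangle,\qquad n,b\ge0,\]
with boundary subgroups $\langle t_i\rangle$, where $r$ is one of
\begin{align*}
&x_1^{p^f}[x_1,x_2]\cdots[x_{n-1},x_n] &&(f\ge1,\ p^f\ne2),\\
&x_1^{2+2^f}[x_1,x_2]\cdots[x_{n-1},x_n] &&(p=2,\ f\ge2),\\
&x_1^2[x_1,x_2]x_3^{2^f}[x_3,x_4]\cdots[x_{n-1},x_n] &&(p=2,\ f\ge2),\\
&x_1^2x_2^{2^f}[x_2,x_3]\cdots[x_{n-1},x_n] &&(p=2,\ f\ge2).
\end{align*}
Here $[x,y]=x^{-1}y^{-1}xy$, and $f=\infty$ is allowed, with $p^\infty=0$.
\end{Thm}

For $\alpha\in\widehat\Z^\times$ put $w_\alpha(x,y)=x^{-\alpha}yxy^{-1}$. In a pro-$p$ group, $x^q[x,y]=w_{1-q}(x,y^{-1})$. So each word $r$ above is a product of words $w_\alpha$ and at most one square.

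\begin{Lem}\label{lem:cocycle}
Let $\psi$ be a $\Z_\ell^\times$-valued character of the free profinite group on $x,y,z$. All cocycles with values in $\Z_\ell(\psi)$ vanish on $w_\alpha(x,y)$ if and only if $\psi(x)=1$ and $\psi(y)$ is the $\ell$-component of $\alpha$. They all vanish on $z^2$ if and only if $\psi(z)=-1$.
\end{Lem}
\begin{proof}
A cocycle $\xi$ can be prescribed freely on the generators. If $\xi(x)=0$ and $\xi(y)=1$, then $\xi(w_\alpha)=\psi(x)^{-\alpha}(1-\psi(x))$. If $\psi(x)=1$, then $\xi(w_\alpha)=(\psi(y)-\alpha)\xi(x)$ for every $\xi$. Finally, $\xi(z^2)=(1+\psi(z))\xi(z)$.
\end{proof}

\subsection{Automorphisms from counting}
The next lemma adapts \cite[Theorem 2.2]{HMP} to tuples of conjugacy classes.

\begin{Lem}\label{lem:count}
Let $(a_i)$ and $(b_i)$ be finite tuples in a finitely generated profinite group $F$. Suppose that, for every finite group $\Gamma$ and all conjugacy classes $C_i\subset\Gamma$, the homomorphisms $F\to\Gamma$ sending each $a_i$ into $C_i$ are as many as those sending each $b_i$ into $C_i$. Then some automorphism of $F$ sends each $a_i$ to a conjugate of $b_i$.
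\end{Lem}
\begin{proof}
Sort homomorphisms by their image. Induction on $|\Gamma|$ then gives the same equality for surjections. So for each open normal $N$, the finite set of surjections $F\to F/N$ sending each $a_i$ to a conjugate of $b_iN$ is nonempty. A point of the inverse limit of these sets is a surjective endomorphism of $F$. By compactness it sends $a_i$ to a conjugate of $b_i$. It is bijective because finitely generated profinite groups are Hopfian.
\end{proof}

\section{Cobordisms and topological quantum field theories}

\subsection{Marked groups and gluing}
It is convenient to carry the orientation data explicitly. Propositions \ref{prop:surf} and \ref{prop:cover} show that, for our cobordisms, these data are determined by the group and its parametrized boundary.

\begin{Def}
A \emph{marked group} with finite boundary set $B$ is a tuple $X=(G,\chi,(t_i,u_i)_{i\in B})$. Here $G$ is a finitely generated profinite group, $\chi:G\to U$ has pro-$\cC$ kernel, $t_i\in\ker\chi$, and $u_i\in U$. For $h\in G$ and $t\in\ker\chi$ put
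\[h*t=h\,t^{1/\chi(h)}h^{-1}.\]
Equivalence of marked groups is generated by isomorphisms and two moves:
\begin{enumerate}
\item[(M1)] for one $i$, replace $(t_i,u_i)$ by $(h*t_i,\,u_i/\chi(h))$;
\item[(M2)] for one $\lambda\in U$ and all $i$, replace $(t_i,u_i)$ by $(t_i^\lambda,\lambda u_i)$.
\end{enumerate}
\end{Def}

The subgroup $A=\chi(G)$ is an invariant of $X$. So is the class $[u]\in U^B/(A^B\cdot U)$, where $U$ is embedded diagonally.

An isomorphism $G\to G'$ is \emph{strict} if it preserves the characters and sends each $t_i$ to a $\ker\chi'$-conjugate of $t_i'$. Two marked groups with the same $u$ are equivalent if and only if they are strictly isomorphic. Indeed, an equivalence sends $t_i$ to $h_i*(t'_i)^\lambda$ with all $\chi(h_i)=\lambda$, and an inner automorphism corrects it to a strict one.

Divide $B$ into incoming and outgoing circles. The \emph{parametrization} of circle $i$ is $s_i=t_i^{1/u_i}$ if it is incoming and $s_i=t_i^{-1/u_i}$ if it is outgoing. The moves preserve its conjugacy class.

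The objects of the category $\Mark_\cC$ are finite sets. A morphism $I\to J$ is a finite unordered family of equivalence classes of marked groups whose boundary sets partition $I\sqcup J$. An outgoing circle with data $(s,u)$ is glued to an incoming circle with data $(s',u')$ as follows.
\begin{itemize}
\item If they lie on different components, arrange $u=u'$ by (M2), take the free profinite product, and impose $s=s'$.
\item If they lie on the same component, adjoin a generator $y$ with $ysy^{-1}=s'$ and $\chi(y)=u/u'$.
\end{itemize}
Then \emph{complete}: pass to the quotient in which $\ker\chi$ is replaced by its maximal pro-$\cC$ quotient.

This is composition of cospans of groupoids, as in \cite[Appendix]{BG}, carried out over $BU$. A circle is $B\Z_\cC$ with the trivial functor to $BU$, and a map from it to $BG$ over $BU$ is a pair $(s,u)$. Move (M1) is an isomorphism of such maps, and (M2) is a self-equivalence of $BG$ over $BU$. The two rules compute the homotopy pushout. Completion is left adjoint to the inclusion of complete objects, so the result is the homotopy pushout among complete objects. Hence $\Mark_\cC$ is a symmetric monoidal category under disjoint union.

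\subsection{Categories of cobordisms}

\begin{Def}\label{def:surf}
Let $c\in\{0,1\}$, $\alpha_1,\dots,\alpha_g\in U$ and $u\in U^b$. The \emph{standard surface} $\Sigma(c;\alpha_1,\dots,\alpha_g;u)$ is the completion of the profinite group
\[\Big\langle z,x_1,y_1,\dots,x_g,y_g,t_1,\dots,t_b\ \Big|\ z^{2c}\prod_{j=1}^gw_{\alpha_j}(x_j,y_j)\cdot t_1\cdots t_b\Big\rangle\]
with $\chi(z)=-1$, $\chi(y_j)=\alpha_j$ and $\chi(x_j)=\chi(t_i)=1$. The generator $z$ is omitted if $c=0$. We put $k=c+2g$. A \emph{surface} is a marked group equivalent to a standard surface.
\end{Def}

With $k=0$ and all $u_i=1$, we obtain the discs $\iota,\epsilon$ for $b=1$ and the pairs of pants $m,\Delta$ for $b=3$. The twist $\phi_\alpha$ has $k=0$, one incoming circle with label $1$, and one outgoing circle with label $\alpha$. Composing with it changes one label and nothing else. The M\"obius band $\theta$ has $k=1$ and one outgoing circle with label $1$. Let $\Surf_\cC$ be the symmetric monoidal subcategory of $\Mark_\cC$ that these generate.

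\begin{Def}\label{def:cob}
A marked group in $\Mark_p$ is a \emph{duality cobordism} if one of the following holds.
\begin{enumerate}
\item Each $\langle t_i\rangle$ is isomorphic to $\Z_p$, the pair $(G,\{\langle t_i\rangle\})$ is $\PD^2$ at $p$ with orientation character $\chi$, and
\begin{equation}\label{eq:res}
\sum_{i\in B}\xi(t_i)=0\quad\text{for every cocycle }\xi:G\to\Z_p(\chi).
\end{equation}
\item It is a disc.
\item $B=\emptyset$, $G$ is finite and $\chi$ is injective.
\end{enumerate}
The morphisms of $\Cob_p$ are the families of duality cobordisms.
\end{Def}

Case (3) includes the sphere and the projective plane. A \emph{TQFT} on $\Cob_p$ or $\Surf_\cC$ is a symmetric monoidal functor to $\cV$. The setting of \cite{BG} is the category of finitely generated projective modules over a commutative ring.

\subsection{Extended Frobenius algebras}
Let $V$ be a commutative Frobenius algebra on which $U$ acts by Frobenius automorphisms $\phi_\alpha$. Put $\kappa_\alpha=m(\phi_\alpha\otimes\id)\Delta\iota$. This element is invariant, because $U$ is abelian. An invariant element $a$ \emph{absorbs} $\alpha$ if $a\,\phi_\alpha(v)=av$. The units absorbed by $a$ form a subgroup.

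We now define $\cM_p$. Suppose first that $p$ is odd. A closed subgroup $A\le\Z_p^\times$ is the product of its torsion subgroup $D$ and a pro-$p$ group $A_1$. In the representation ring of $D$ over $\F_p$, let $\reg$ be the regular representation and $\tau:D\hookrightarrow\F_p^\times$ the tautological character. Then $\cM_p$ is the set of pairs $(A,\gamma)$ with
\begin{equation}\label{eq:gamma}
\gamma=[W]-1-\tau+2\,\reg,
\end{equation}
where $W$ is a representation of $D$ whose multiplicities $n_\psi$ satisfy
\begin{equation}\label{eq:mult}
n_\psi=n_{\tau/\psi},\qquad n_\psi\text{ is even if }\psi^2=\tau,\qquad n_1\ge1\text{ if }A_1\ne1.
\end{equation}
For $p=2$ put $D=1$ and $\reg=1$. The set $\cM_2$ consists of the pairs $(A,c+2g)$, with $c\in\{0,1\}$, such that $A$ is generated by $(-1)^c$ and $g$ further elements. In both cases the product is
\[(A,\gamma)(A',\gamma')=(AA',\Ind\gamma+\Ind\gamma'),\]
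with induction to the group $D$ of $AA'$. That this lies in $\cM_p$ will follow from Theorem \ref{thm:class}.

\begin{Def}\label{def:ext}
An \emph{$\cM_p$-extended Frobenius algebra} is a commutative Frobenius algebra with an action of $\Z_p^\times$ and invariant elements $\theta_{(A,\gamma)}$, for $(A,\gamma)\in\cM_p$, such that:
\begin{enumerate}
\item[(E1)] $\theta_{(1,0)}=\iota$ and $\theta_{(A,\gamma)}\theta_{(A',\gamma')}=\theta_{(A,\gamma)(A',\gamma')}$;
\item[(E2)] $\theta_{(A,\gamma)}$ absorbs every element of $A$;
\item[(E3)] $\kappa_\alpha=\theta_{(\langle\alpha\rangle,\,2\reg)}$ for every $\alpha$.
\end{enumerate}
\end{Def}

We end the section with two lemmas about any $V$ with a $U$-action. Let $m_I$ and $\Delta_J$ be the iterated product and coproduct. For an invariant element $a$ and $u\in U^{I\sqcup J}$, define the \emph{normal form}
\[N(a,u)=\Big(\bigotimes_{j\in J}\phi_{u_j}\Big)\circ\Delta_J\circ(a\,\cdot)\circ m_I\circ\Big(\bigotimes_{i\in I}\phi_{u_i}^{-1}\Big).\]
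Since $V$ is self-dual, an output of a morphism can be joined to one of its own inputs.

\begin{Lem}\label{lem:N}
\begin{enumerate}
\item $N(a,u)$ is unchanged if all labels are multiplied by one unit, or if one label is multiplied by a unit that $a$ absorbs.
\item Joining output $j$ of $N(a,u)$ to input $i$ of $N(a',u')$, where $u_j=u'_i$, gives the normal form with element $aa'$ and the remaining labels.
\item Joining output $j$ of $N(a,u)$ to its input $i$ gives the normal form with element $a\kappa_{u_j/u_i}$ and the remaining labels.
\item $\kappa_\alpha$ absorbs $\alpha$. If $a$ absorbs $\beta$, then $a\kappa_{\alpha\beta}=a\kappa_\alpha$.
\end{enumerate}
\end{Lem}
\begin{proof}
In a commutative Frobenius algebra, every composite of $m,\Delta,\iota,\epsilon$ along a tree equals $\Delta_Jm_I$, and multiplication by an element can be moved to any leg \cite{Kock}. With equivariance, this gives (1) and (2). For (3), attach the legs $i$ and $j$ through a single factor $\Delta m$. Joining them through $\phi_\alpha$ turns this factor into multiplication by $\kappa_\alpha$.

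For (4), apply $m(\phi_\alpha\otimes\id)$ to the identity $(v\otimes1)\Delta\iota=(1\otimes v)\Delta\iota$. This gives $\phi_\alpha(v)\kappa_\alpha=v\kappa_\alpha$. The last claim follows by moving $a$ onto the first tensor factor in the definition of $\kappa_{\alpha\beta}$.
\end{proof}

Thus a composite of normal forms $N(a_v,u_v)$ along a connected graph equals
\begin{equation}\label{eq:comp}
N\Big(\prod_va_v\prod_e\kappa_{\beta_e},\,u\Big),
\end{equation}
where $e$ runs over the edges outside a spanning tree. The $\beta_e$ and $u$ are computed from the labels alone, independently of $V$.

\begin{Lem}\label{lem:slide}
Assume {\rm(K)}. Then $\kappa_{\alpha_1}\cdots\kappa_{\alpha_g}$ absorbs $A=\langle\alpha_1,\dots,\alpha_g\rangle$ and depends only on $g$ and $A$. If $\theta$ is invariant and satisfies {\rm(C)}, the same holds for $\theta\kappa_{\alpha_1}\cdots\kappa_{\alpha_g}$ and $A=\langle-1,\alpha_1,\dots,\alpha_g\rangle$.
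\end{Lem}
\begin{proof}
For $n\in\widehat\Z^\times$, the element $\kappa_\alpha=\kappa_{\alpha^n}$ absorbs $\alpha^n$. Every element of $\widehat\Z$ is a sum of two or three units. Hence $\kappa_\alpha$ absorbs $\langle\alpha\rangle$, and the product absorbs $A$.

By (K) and Lemma \ref{lem:N}(4), the product is unchanged by the moves $\alpha_i\mapsto\alpha_i^n$ for $n\in\widehat\Z^\times$, and $\alpha_i\mapsto\alpha_i\alpha_j^n$ for $n\in\widehat\Z$ and $j\ne i$. These moves generate $\mathrm{GL}_g(\widehat\Z)$ by Gaussian elimination: a pivot can be made a unit by adding multiples of other rows, chosen prime by prime. By Gasch\"utz's lemma \cite{RZ}, every generating $g$-tuple of $A$ lifts to a basis along any surjection $\widehat\Z^g\to A$. So $\mathrm{GL}_g(\widehat\Z)$ is transitive on generating $g$-tuples.

A factor $\theta$ absorbs $-1$, so it also permits the moves $\alpha_i\mapsto-\alpha_i$. Apply the same argument to $A/\{\pm1\}$.
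\end{proof}

\section{Structure of the cobordism categories}

\subsection{Generators and relations}

\begin{Thm}\label{thm:rel}
The circle in $\Mark_\cC$, with $m,\iota,\Delta,\epsilon,\phi_\alpha,\theta$, is an algebra as in Theorem \ref{thm:B}(1).
\end{Thm}
\begin{proof}
A compact topological surface with parametrized boundary gives a marked group. Take its completed fundamental group and its orientation character, and let the signs $u_i$ compare the parametrizations with a local orientation. By van Kampen's theorem this defines a symmetric monoidal functor on unoriented cobordisms. So the Frobenius relations and (C) follow from \cite{TT}. The relations $\phi_\alpha\phi_\beta=\phi_{\alpha\beta}$, $\phi_\alpha\iota=\iota$ and $\epsilon\phi_\alpha=\epsilon$ are immediate.

By (M2), invariance of $\theta$ and equivariance of $m$ and $\Delta$ amount to strict isomorphisms taking $(t_i)$ to $(t_i^\alpha)$. For $\theta$, use $z\mapsto z^\alpha$, with $\alpha$ regarded in $\widehat\Z^\times$. For the pants, consider the free profinite group $\langle t_1,t_2,t_3\mid t_1t_2t_3\rangle$. By Frobenius' formula, the number of its homomorphisms to $\Gamma$ sending each $t_i$ into $C_i$ is
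\[\frac{|C_1||C_2||C_3|}{|\Gamma|}\sum_\rho\frac{\rho(C_1)\rho(C_2)\rho(C_3)}{\rho(1)},\]
where $\rho$ runs over the irreducible characters. Replacing every $C_i$ by $C_i^{1/\alpha}$ applies a Galois automorphism to this integer, and so leaves it unchanged. Lemma \ref{lem:count} gives the required automorphism, which descends to the completion. (Such automorphisms also come from the Galois action on the thrice-punctured line; compare \cite{Ih}.)

It remains to prove (K). Put $\rho^{(\alpha)}(x)=\rho(x^\alpha)$. Schur's lemma and orthogonality give
\begin{equation}\label{eq:avg}
\frac1{|\Gamma|^2}\sum_{x,y\in\Gamma}\rho(w_\alpha(x,y))=\frac1{|\Gamma|\rho(1)}\sum_{x\in\Gamma}\rho(x^{-\alpha})\rho(x)=
\begin{cases}1/\rho(1)&\text{if }\rho^{(\alpha)}=\rho,\\0&\text{otherwise.}\end{cases}
\end{equation}
The stabilizer of $\rho$ in $\widehat\Z^\times$ is closed. So if $\langle\alpha\rangle=\langle\beta\rangle$, the words $w_\alpha$ and $w_\beta$ have the same distribution on every finite group. By Lemma \ref{lem:count}, followed by a conjugation, an automorphism of the free profinite group on $x,y$ takes $w_\alpha$ to $w_\beta$. By Lemma \ref{lem:cocycle} it matches the two characters. Hence $\Sigma(0;\alpha;1)$ and $\Sigma(0;\beta;1)$ are strictly isomorphic.

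Finally, the gluing rules present $\kappa_\alpha$ by the relator $yxy^{-1}x^{-\alpha}t$, with $\chi(y)=\alpha$ and $\chi(x)=1$. Conjugating $t$ by $x^{-\alpha}$ shows that $\kappa_\alpha=\Sigma(0;\alpha;1)$.
\end{proof}

\begin{Prop}\label{prop:surf}
The connected morphisms of $\Surf_\cC$ are the surfaces, and
\[\Sigma(c;\alpha_1,\dots,\alpha_g;u)=N(\theta^c\kappa_{\alpha_1}\cdots\kappa_{\alpha_g},u).\]
Surfaces with given boundary are classified by $(k,A,[u])$, and each is strictly isomorphic to a standard one. The marking of a surface is determined by $G$ and the $s_i$, up to {\rm(M2)}.
\end{Prop}
\begin{proof}
The formula follows by gluing $\theta^c$ and the $\kappa_{\alpha_j}$ into a planar surface. With \eqref{eq:comp} and $\theta^2=\kappa_{-1}$, it gives the first claim.

Let $\Z/\ell\in\cC$, with $\ell$ prime, and let $\psi:G\to\Z_\ell^\times$ be trivial on the $t_i$. A cocycle $G\to\Z_\ell(\psi)$ is an assignment on the generators that vanishes on the relator. Completion imposes no further condition, since $\cC$ is closed under extensions. By Lemma \ref{lem:cocycle}, the cocycles vanishing on all $t_i$ form a module of rank $k$ if $\psi$ is the $\ell$-component of $\chi$, and of rank $k-1$ otherwise. So $G$ and the $s_i$ determine $k$ and $\chi$. When $\psi$ is the $\ell$-component of $\chi$, the same lemma shows that
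\begin{equation}\label{eq:hyper}
\text{the vectors }(\xi(t_i))_{i\in B}\text{ are exactly those with sum zero.}
\end{equation}
Since $\xi(t_i)=\pm u_i\xi(s_i)$, this determines $u$ up to a common factor.

Thus $(k,A,[u])$ is an invariant. It is complete by Lemmas \ref{lem:slide} and \ref{lem:N}(1). In particular, a surface is equivalent to a standard one with the same $u$, and hence strictly isomorphic to it.
\end{proof}

\subsection{The orientation cover}
For the rest of this section, $\cC$ is the class of $p$-groups. Let $X$ be a marked group and $p$ odd. Then $P=\chi^{-1}(A_1)$ is pro-$p$. By the Schur--Zassenhaus theorem $G=P\rtimes D$, where $\chi$ identifies the complement with the torsion subgroup of $A$. The \emph{cover} $\widetilde X$ is the marked group $(P,\chi)$ with boundary set $B\times D$, elements $t_{i,\delta}=\delta*t_i$, and labels $u_i/\delta$. For $\delta,\eta\in D$ we have
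\begin{equation}\label{eq:perm}
\delta\,t_{i,\eta}\,\delta^{-1}=t_{i,\delta\eta}^{\,\chi(\delta)}.
\end{equation}
For $p=2$ put $P=G$ and $\widetilde X=X$.

\begin{Prop}\label{prop:cover}
\begin{enumerate}
\item Let $(G,\{\langle s_i\rangle\})$ be a $\PD^2$ pair at $p$ with $\langle s_i\rangle\cong\Z_p$, whose orientation character has pro-$p$ kernel. It underlies a duality cobordism with parametrizations $s_i$, unique up to {\rm(M2)}.
\item A marked group $X$ is a duality cobordism if and only if $\widetilde X$ is a surface and, when $p$ is odd, $B=\emptyset$ and $P\ne1$, the group $D$ acts on $H_2(P,\F_p)$ through $\tau$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose first that $G$ is pro-$p$. The presentations in Theorem \ref{thm:DLW} are standard surfaces. They realize every pair $(k,A)$ that occurs for a surface with $A$ pro-$p$. This is clear for odd $p$. For $p=2$ it follows from the list of closed subgroups of $\Z_2^\times$, namely $\langle1-2^f\rangle$, $\langle-1-2^f\rangle$ and $\langle-1,1-2^f\rangle$ for $2\le f\le\infty$.

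By Proposition \ref{prop:surf}, the pro-$p$ $\PD^2$ pairs are therefore exactly the pairs underlying infinite pro-$p$ surfaces. The character $\chi$ of such a surface is its orientation character. For $B=\emptyset$ this is \cite[Theorem 4]{Lab}. For $B\ne\emptyset$ it follows from \eqref{eq:hyper} and the exact sequence, with coefficients $\Z_p(\chi)$,
\begin{equation}\label{eq:les}
H^1(G)\to\bigoplus_iH^1(\langle s_i\rangle)\to H^2(G,\cS)\to H^2(G).
\end{equation}
The finite pro-$p$ surfaces are the disc, the sphere and, for $p=2$, the projective plane. Together with \eqref{eq:hyper}, this proves both claims for pro-$p$ groups, and so for $p=2$.

Now let $p$ be odd. In (1), the pair induced on $P$ is $\PD^2$, so $G$ is finitely generated and $\chi(s_i)=1$. We may assume $B\ne\emptyset$. Then $P$ is free, so the last term of \eqref{eq:les} vanishes, while the third is $\Z_p$. Hence there is a primitive vector $(v_i)\in\Z_p^B$, unique up to a unit, with $\sum v_i\xi(s_i)=0$ for all cocycles $\xi$ on $G$.

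The corestriction of a cocycle $\xi$ on $P$ takes the value $\sum_\delta\xi(\delta*s)$ at $s\in\ker\chi$. Therefore $\sum_{i,\delta}v_i\,\xi(\delta*s_i)=0$ for all cocycles on $P$. By \eqref{eq:hyper} for $P$, all the $v_i$ are units. Taking $t_i=s_i^{v_i}$ proves (1). The same computation shows that $\widetilde X$ satisfies \eqref{eq:res}, so it is a surface.

Conversely, let $\widetilde X$ be a surface. If $P=1$, then $|B||D|\le1$, which gives cases (2) and (3) of Definition \ref{def:cob}. Otherwise $(G,\{\langle t_i\rangle\})$ is $\PD^2$, and its orientation character agrees with $\chi$ on $P$. If $B\ne\emptyset$, restricting a cocycle to $P$ gives $|D|\sum\xi(t_i)=0$. So \eqref{eq:res} holds, and \eqref{eq:les} shows that $\chi$ is the orientation character. If $B=\emptyset$, the two characters agree exactly when they agree modulo $p$. This holds exactly when $H^2(G,\F_p(\tau))=\Hom_D(H_2(P,\F_p),\F_p(\tau))$ is nonzero.
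\end{proof}

In particular $\Cob_2=\Surf_2$. For $p=2$ we put $\gamma(X)=k$.

For odd $p$ we attach linear data to a duality cobordism $X$. Let $W$ be the quotient of $H_1(P,\F_p)$ by the span of the $t_{i,\delta}$. It is a $D$-module, and we define $\gamma(X)$ by \eqref{eq:gamma}. The character induces a $D$-invariant surjection $\bar\chi:W\to A_1/A_1^p$.

Suppose $B\ne\emptyset$. Let $Q$ be the largest quotient of $P$ of exponent $p$ and class at most two in which the $t_{i,\delta}$ are central. A standard presentation of $\widetilde X$ shows that the commutator identifies $\Lambda^2W$ with $[Q,Q]$. It also shows that $\prod t_{i,\delta}^{-1}$ corresponds to the nondegenerate bivector
\[\omega=\sum_jy_j\wedge x_j.\]
Thus $\omega$ is independent of the presentation, and \eqref{eq:perm} gives $\delta\omega=\tau(\delta)\omega$. Move (M2) multiplies $\omega$ by $\lambda$.

Suppose $B=\emptyset$. The map $H_2(P,\F_p)\to\Lambda^2W$ dual to the cup product is injective, with image spanned by $\sum y_j\wedge x_j$ \cite[\S3.9]{NSW}. Let $\omega$ be any generator of this image. Again $\delta\omega=\tau(\delta)\omega$. Moreover, $\omega=\sum y_j\wedge x_j$ in a suitable standard presentation: add one boundary circle to $\widetilde X$, rescale by (M2), and apply Proposition \ref{prop:surf}.

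\subsection{Gluing and classification}

\begin{Prop}\label{prop:glue}
Let $X$ be a composite of duality cobordisms $X_v$ along a connected graph with first Betti number $\beta$. Then $X$ is a duality cobordism, and
\[\gamma(X)=\sum_v\Ind\gamma(X_v)+2\beta\,\reg.\]
\end{Prop}
\begin{proof}
For $p=2$ this follows from \eqref{eq:comp}. Let $p$ be odd, and assume that the graph has an edge.

Finite covers of groupoids commute with homotopy pushouts, and completion involves only $\ker\chi\subset P$. So $\widetilde X$ is glued from $[D:D_v]$ copies of each $\widetilde X_v$, up to twists, with $|D|$ circles over each edge. It is therefore a surface.

Suppose $B\ne\emptyset$. Then $X$ is a duality cobordism by Proposition \ref{prop:cover}. By \eqref{eq:perm}, the span of the $t_{i,\delta}$ in $H_1(P,\F_p)$ has class $|B|\,\reg-\tau$. Hence
\[e(X):=[H_0(P,\F_p)]-[H_1(P,\F_p)]=(2-|B|)\,\reg-\gamma(X).\]
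The decomposition of $\widetilde X$ gives a $D$-equivariant Mayer--Vietoris sequence over $\F_p$:
\begin{multline*}
H_1(\text{circles})\to H_1(\text{pieces})\to H_1(P)\\
\to H_0(\text{circles})\to H_0(\text{pieces})\to H_0(P)\to0.
\end{multline*}
A pro-$p$ surface with $b\ge1$ boundary circles has $\dim H_0-\dim H_1=2-k-b$, and this is additive under gluing by \eqref{eq:comp}. Counting dimensions, the first map is injective. The circles over one edge contribute $\reg$ to both $H_0$ and $H_1$. Thus $e(X)=\sum_v\Ind e(X_v)$, which is the stated formula.

If $B=\emptyset$, insert a pair of pants along one edge. This gives a composite $X^\circ$ with one boundary circle and the same $\beta$, from which $X$ is obtained by capping. The two have the same $A$ and $W$. The bivector of $X^\circ$ spans the image of $H_2(P,\F_p)$ and transforms by $\tau$. So $X$ is a duality cobordism with $\gamma(X)=\gamma(X^\circ)$. The formula follows, since the pants have $\gamma=0$.
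\end{proof}

\begin{Thm}\label{thm:class}
For every prime $p$, duality cobordisms with boundary set $B$ are classified by $(A,\gamma)\in\cM_p$ and $[u]\in U^B/(A^B\cdot U)$. All values occur.
\end{Thm}
\begin{proof}
For $p=2$ this is Proposition \ref{prop:surf}. Let $p$ be odd. The bivector $\omega$ pairs the $\psi$- and $\tau/\psi$-eigenspaces of $W$ nondegenerately, and $\bar\chi$ is invariant. This gives \eqref{eq:mult}.

\emph{Uniqueness.} Let $X$ and $X'$ have the same invariants. Using the moves, arrange $u=u'$. Regard $\omega$ as a symplectic form on $W^*$. There is a symplectic basis of eigenvectors. If $A_1\ne1$, we may take its first vector to be $\bar\chi$, after identifying $A_1/A_1^p$ with $\F_p$. The weights of the hyperbolic pairs are determined by $[W]$. Doing the same for $X'$ gives a $D$-isomorphism $f:W\to W'$ preserving $\omega$ and $\bar\chi$.

Let $T$ be the set of strict isomorphisms $\widetilde X\to\widetilde X'$ inducing $f$. It is nonempty: choose standard presentations, apply Lemma \ref{lem:lift} to the generators $x_j,y_j$, and match the boundary generators. It is a torsor under the closed subgroup $\Gamma\le\Aut(P)$ of strict automorphisms acting trivially on $W$. These act unipotently on $H_1(P,\F_p)$. The kernel of the action of $\Aut(P)$ on $H_1(P,\F_p)$ is pro-$p$ \cite{RZ}, so $\Gamma$ is pro-$p$.

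By \eqref{eq:perm}, conjugation by $D$ preserves $T$ and $\Gamma$. By the conjugacy part of the Schur--Zassenhaus theorem, $H^1(D,\Gamma)$ is trivial. So $D$ fixes some $\sigma\in T$. Then $\sigma\rtimes\id_D$ is a strict isomorphism $X\to X'$.

\emph{Existence.} Given $(A,\gamma)$, the conditions \eqref{eq:mult} let us put on $W$ a nondegenerate bivector transforming by $\tau$ and an invariant surjection to $A_1/A_1^p$. Forgetting the action, identify these with the linear data of a standard surface $(P,\chi,(t_\eta)_{\eta\in D})$ with $\chi(P)=A_1$.

Let $E\le\Aut(P)\times D$ be the closed subgroup of pairs $(\sigma,\delta)$ such that $\sigma$ preserves $\chi$, induces the action of $\delta$ on $W$, and sends each $t_\eta$ to a $\ker\chi$-conjugate of the power $(t_{\delta\eta})^{\delta}$. The tuple $((t_{\delta\eta})^\delta)_\eta$ is again a surface structure on $P$, with bivector $\tau(\delta)\omega$. So Lemma \ref{lem:lift}, applied as above, shows that $E\to D$ is onto. Its kernel is pro-$p$, so it splits.

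Put $G=P\rtimes D$, extend $\chi$ by the inclusion $D\subset\Z_p^\times$, and take $t_1$ as the only boundary element. The cover is the surface we started with. By Proposition \ref{prop:cover}, we obtain a duality cobordism $\theta_{(A,\gamma)}$ with one outgoing circle and the required invariants. By uniqueness it is invariant under twists. By Proposition \ref{prop:glue}, $N(\theta_{(A,\gamma)},u)$ realizes any given $B$ and $[u]$.
\end{proof}

\begin{Cor}\label{cor:regular}
The surfaces in $\Mark_p$ are exactly the duality cobordisms with $\gamma\in\Z\cdot\reg$. For them, $\gamma=k\,\reg$.
\end{Cor}
\begin{proof}
We may assume $p$ odd. The cover of the M\"obius band is an annulus, so the band is a duality cobordism with $\gamma=\reg$. By Proposition \ref{prop:glue}, every surface is a duality cobordism with $\gamma=k\,\reg$.

Conversely, let $\gamma=n\,\reg$, so that $[W]=(n-2)\reg+1+\tau$. Counting dimensions gives $n\ge0$. If $n$ is odd, then $|D|$ is even, since otherwise the square root of $\tau$ would have odd multiplicity. So $-1\in A$ in that case. If $n=0$, then $W=0$ and $A=1$. If $n=1$, then $W=0$ and $A=\{\pm1\}$. As $A$ is procyclic, in every case there is a surface with invariants $(n,A,[u])$. Apply Theorem \ref{thm:class}.
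\end{proof}

\section{Equivalence of categories}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Closure under gluing is Proposition \ref{prop:glue}. The circle, with the cobordisms $\theta_{(A,\gamma)}$, is an $\cM_p$-extended Frobenius algebra in $\Cob_p$. Indeed, by Proposition \ref{prop:glue} the two sides of each of (E1)--(E3) have the same invariants, so they are equal by Theorem \ref{thm:class}. Hence every TQFT gives such an algebra.

Conversely, let $V$ be such an algebra in $\cV$. Put $Z(I)=V^{\otimes I}$. Send a connected cobordism with invariants $(A,\gamma,[u])$ to the normal form $N(\theta_{(A,\gamma)},u)$ of $V$. This is well defined by (E2) and Lemma \ref{lem:N}(1). Extend $Z$ to families by tensor product.

Composites of normal forms are computed by \eqref{eq:comp}, (E1) and (E3). The computation is the same in $\Cob_p$ and in $\cV$. So $Z$ is a symmetric monoidal functor, and its algebra is $V$.

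Finally, a monoidal natural isomorphism is determined by its component at the circle, which is an isomorphism of extended algebras. Every such isomorphism extends, because every connected cobordism is a normal form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) By Theorem \ref{thm:rel}, every TQFT gives an algebra of the stated kind. Given such an algebra, send $\Sigma(c;\alpha_1,\dots,\alpha_g;u)$ to $N(\theta^c\kappa_{\alpha_1}\cdots\kappa_{\alpha_g},u)$. By Lemmas \ref{lem:slide} and \ref{lem:N}(1), this depends only on $(k,A,[u])$. It is therefore well defined by Proposition \ref{prop:surf}. On both sides, composition is computed by \eqref{eq:comp} and $\theta^2=\kappa_{-1}$. Conclude as in the previous proof.

(2) The first claim is Proposition \ref{prop:cover}, as is the case $p=2$. For $p=3$ we have $|D|\le2$, and \eqref{eq:mult} forces $\gamma\in\Z\cdot\reg$. For $p\ge5$, take $A=\mu_{p-1}$ and $W=0$. Then $\gamma=2\,\reg-1-\tau$ is not a multiple of $\reg$. In both cases Corollary \ref{cor:regular} applies.
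\end{proof}

\begin{Rem}\label{rem:BG}
Let $U'\le U$ be closed. Consider the subcategory generated by discs, pants and the twists in $U'$. The proof of Theorem \ref{thm:B}(1), with $c=0$, shows that its TQFTs are the commutative Frobenius algebras with a $U'$-action satisfying (K).

For $p$ odd and $U'=1+p\Z_p$, these are the generators of \cite[\S4.2]{BG}, and (K) is (F10). This recovers their theorem. Axiom (F12) says that $\kappa_\alpha$ absorbs $\langle\alpha\rangle$, and (F11) says that $\kappa_\alpha\kappa_\beta=\kappa_\alpha\kappa_1$ for $\beta\in\langle\alpha\rangle$. Both follow from (K) by Lemma \ref{lem:slide}.
\end{Rem}

\section{Dijkgraaf--Witten theory and $p$-adic fields}

\subsection{Arbitrary finite gauge groups}
Let $\cC$ be the class of all finite groups, and let $\Gamma$ be any finite group. Let $V$ be the centre of $\mathbb C\Gamma$, with primitive idempotents $e_\rho$. Write $\nu$ for the Frobenius--Schur indicator, and put
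\[\epsilon(e_\rho)=\frac{\rho(1)^2}{|\Gamma|^2},\qquad\phi_\alpha(e_\rho)=e_{\rho^{(\alpha)}},\qquad\theta=\sum_\rho\nu(\rho)\frac{|\Gamma|}{\rho(1)}e_\rho.\]
Then $\kappa_\alpha$ is the sum of $(|\Gamma|/\rho(1))^2e_\rho$ over the $\rho$ fixed by $\alpha$. The indicator is Galois invariant, and it is $\pm1$ on real characters and zero otherwise. So $\theta$ is invariant, (K) and (C) hold, and Theorem \ref{thm:B} gives a TQFT. Its value on a closed surface is
\[\sum_{\rho\text{ fixed by }A}\nu(\rho)^c\Big(\frac{|\Gamma|}{\rho(1)}\Big)^{k-2}=\frac{|\Hom(G,\Gamma)|}{|\Gamma|}.\]
The equality follows by convolving the distributions of the factors of the relator, using \eqref{eq:avg}. The corresponding theory in \cite[\S6]{BG} requires $\Gamma$ to be a $p$-group.

\subsection{Local fields}
\begin{proof}[Proof of Corollary \ref{cor:K}]
Put $L=K(\mu_p)$ and let $\chi$ be the cyclotomic character. We use standard facts from \cite[Chapter VII]{NSW}. The group $P$ is the maximal pro-$p$ Galois group of $L$. It is $\PD^2$ of rank $[L:\Q_p]+2$, with orientation character $\chi$. For $p=2$, it follows that $G$ is a surface with $k=n+2$.

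For odd $p$, the group $D=\Gal(L/K)$ acts trivially on $H^2(P,\mu_p)=H^2(L,\mu_p)$. So it acts on $H_2(P,\F_p)$ through $\tau$, and $G$ is a duality cobordism. For a character $\psi$ of $D$, the multiplicity of $\psi$ in $W$ is $\dim H^1(K,\F_p(\psi))$. Local duality and Tate's Euler characteristic formula give $[W]=n\,\reg+1+\tau$. Hence $\gamma=(n+2)\reg$, and $G$ is a surface with $k=n+2$ by Corollary \ref{cor:regular}.

In both cases, Proposition \ref{prop:surf} gives the remaining statements.
\end{proof}

For example, $\Q_p$ has the relator $z^2x^{-\alpha}yxy^{-1}$ for every prime $p$, where $\alpha$ is any generator of $\Z_p^\times/\{\pm1\}$.

\begin{Rem}
For the class of all finite groups, $\Surf_\cC$ is defined by generators, and duality alone does not characterize it. The absolute Galois group of $K$ is $\PD^2$ at every prime, but it is not a surface when $n\ge2$. Indeed, for a closed surface $\dim H^1(G,\F_\ell)$ is $k$ or $k-1$ for every $\ell$. For the absolute Galois group this dimension is at least $n+1$ when $\ell=p$, and is $1$ for large $\ell$. We do not classify field theories on all profinite $\PD^2$ pairs.
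\end{Rem}

\appendix
\section{Appendix: a lifting lemma}

The lemma below is Demushkin's successive approximation, with the map on Frattini quotients prescribed; compare \cite{Lab} and \cite[Proposition 1.3]{Win}. The induction through a minimal normal subgroup is in the spirit of \cite{NS}.

\begin{Lem}\label{lem:lift}
Let $p$ be odd. Let $F$ be free pro-$p$ on $x_1,y_1,\dots,x_g,y_g$, with $\chi(x_j)=1$ and $\chi(y_j)=\alpha_j\in1+p\Z_p$. Put
\[R=\prod_jw_{\alpha_j}(x_j,y_j),\qquad W=F/\Phi(F),\qquad\omega=\sum_jy_j\wedge x_j.\]
Let $F',\chi',R',W',\omega'$ be data of the same kind, with $\chi'(F')=\chi(F)=A_1$. Let $f:W\to W'$ be an isomorphism, compatible with the maps to $A_1/A_1^p$, that takes $\omega$ to $\omega'$. Then $f$ lifts to an isomorphism $\sigma:F\to F'$ with $\chi'\sigma=\chi$ and $\sigma(R)=R'$.
\end{Lem}
\begin{proof}
Call a homomorphism $\sigma:F\to F'$ \emph{admissible} if it lifts $f$ and $\chi'\sigma=\chi$. Admissible maps exist, because $\chi'(\Phi(F'))=A_1^p$. They are isomorphisms, and they form a compact set.

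Put $H=\ker\chi'$ and $M=H\cap\Phi(F')$. For $h\in F'$ and $n\in H$ put
\[\{h,n\}=n^{-\chi'(h)}hnh^{-1}\in M.\]
For a closed normal subgroup $L$ of $F'$ contained in $H$, let $L^\sharp\subset L$ be the closed subgroup generated by all $\{h,l\}$ with $l\in L$. It is normal in $F'$.

\emph{Step 1: $\sigma(R)\equiv R'$ modulo $M^\sharp$ for every admissible $\sigma$.}
Work in $F'/M^\sharp$. There $h$ acts on $M$ by the power $\chi'(h)$, so $M$ is central in $H$. Thus $H$ has class at most two, and its commutators have order dividing $p$. Since $p$ is odd, $n\mapsto n^a$ is an endomorphism of $H$ for every $a\equiv1\pmod p$.

It follows that $\{h,n\}$ is multiplicative in $n$. It is trivial for $n\in M$. Its values therefore have order dividing $p$, and so are central in $F'/M^\sharp$. Hence it is multiplicative in $h$ as well. We obtain a bilinear pairing on $W'\times H/M$ with $\{n,n\}=1$. Since $H/M$ has codimension at most one in $W'$, there is a homomorphism $\pi$ on $\Lambda^2W'$ with $\pi(h\wedge n)=\{h,n\}$. Now
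\[\sigma(R)=\prod_j\{\sigma y_j,\sigma x_j\}=\pi(f\omega)=\pi(\omega')=R'.\]

\emph{Step 2: for a finite $p$-primary $F$-module $Y$, the values $\xi(R)$ of the cocycles $\xi:F\to Y$ form the subgroup $\sum_h(h-\chi(h))Y$.}
Let $\mathfrak m$ be the maximal ideal of $\Z_p[[F]]$, and let $\mathfrak a$ be the kernel of $\chi:\Z_p[[F]]\to\Z_p$. The elements $x_j-1$ and $y_j-\alpha_j$ generate $\mathfrak a$ as a right ideal. Also $\mathfrak{am}=\mathfrak{ma}$, since $\mathfrak m=\mathfrak a+(p)$. The Fox derivatives of $w_\alpha$ are
\[\frac{\partial w_\alpha}{\partial y}=x^{-\alpha}(1-yxy^{-1}),\qquad\frac{\partial w_\alpha}{\partial x}=x^{-\alpha}\Big(y-\frac{x^\alpha-1}{x-1}\Big).\]
So the derivatives of $R$ lie in $\mathfrak a$. Modulo $\mathfrak{am}$ they are $1-x_j$, and $y_j-\alpha_j$ plus a multiple of $x_j-1$. By Nakayama's lemma they generate $\mathfrak a$ as a right ideal. We have $\xi(R)=\sum_e(\partial R/\partial e)\,\xi(e)$, summed over the generators $e$, and the $\xi(e)$ are arbitrary. So the set of values is $\mathfrak aY$, as claimed.

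\emph{Step 3: approximation.}
Let $K$ be open in $M$ and normal in $F'$. We show, by induction on $[M:K]$, that some admissible $\sigma$ satisfies $\sigma(R)\equiv R'$ modulo $K$. If $M^\sharp\subset K$, use Step 1.

Otherwise, choose $L$ minimal among the normal subgroups of $F'$ with $K\subset L\subset M$ and $L^\sharp\not\subset K$. Since $F'$ is pro-$p$, it has a normal subgroup $L_1\supset K$ of index $p$ in $L$. By minimality $L_1^\sharp\subset K$, so $L$ centralizes $L_1/K$. Hence $Y=L/K$ is central-by-cyclic, and so abelian.

By induction there is an admissible $\sigma$ with $R'\sigma(R)^{-1}\in KL^\sharp$. Let $F$ act on $Y$ through $\sigma$. Then $KL^\sharp/K=\mathfrak aY$. By Step 2 there is a cocycle $\xi$ with $\xi(R)=R'\sigma(R)^{-1}$ in $Y$. For each generator $e$, multiply $\sigma(e)$ on the left by a lift of $\xi(e)$ to $L$. The resulting map is admissible and takes $R$ to $R'$ modulo $K$.

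The subgroups $K$ have trivial intersection, so compactness finishes the proof.
\end{proof}

\end{document}
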